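\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Inj{\operatorname{Inj}}
\newcommand\ap{\operatorname{ap}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Met{\operatorname{\bf Met}}
\newcommand\eps{\varepsilon}
\newcommand\ca{\mathcal{A}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cs{\mathcal{S}}


\begin{document}
\title[Approximate injectivity without weak reflections]
{Approximate injectivity without weak reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For locally $\lambda$-presentable categories with a compatible enrichment over metric spaces, Rosick\'y and Tholen characterized the approximate $\lambda$-injectivity classes by their closure under products, $\lambda$-directed colimits and weakly $\lambda$-ap-pure morphisms. We give a short direct proof. The pure morphism that one needs is written down as a $\lambda$-directed colimit of canonical morphisms into products. Weak reflections, transfinite induction and the unenriched characterization are not used, and the latter is recovered as a special case.
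\end{abstract}

\maketitle

\section{Introduction}
Recall that, in a locally $\lambda$-presentable category, a \textit{$\lambda$-injectivity class} consists of the objects injective to some set of morphisms between $\lambda$-presentable objects. Rosick\'y, Ad\'amek and Borceux proved that these are exactly the classes closed under products, $\lambda$-directed colimits and $\lambda$-pure subobjects (see \cite{RAB}, 2.2). When the hom-sets carry metrics, as they do for Banach spaces, one may ask only that morphisms extend up to an arbitrarily small error. The corresponding characterization is the main theorem of Rosick\'y and Tholen (\cite{RT}, 5.5). H\'ebert \cite{H} gave a second proof of the unenriched theorem within his study of algebraically closed embeddings, and Rosick\'y and Tendas \cite{RTe} extended the metric one to other bases of enrichment through a general theory of purity. Our aim is a proof of the theorem of \cite{RT} that starts from the definitions. We compare it in detail only with the proof given there.

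The difficult half of the theorem asks for a pure morphism from a given object $K$ to a member of a given class $\cl$. In \cite{RT}, following \cite{RAB}, this morphism is a weak reflection. Its existence comes from three structure theorems (\cite{AR}, 2.30, 2.36 and 4.8). Its purity comes from an induction on presentability ranks, in which objects are decomposed into smooth chains and weak reflections are chosen compatibly along these chains.

Both steps can be removed. It is enough to test morphisms against a \textit{set} $\cs\subseteq\cl$ of counterexamples to injectivity. The morphism $X\to TX$ that collects all morphisms from $X$ to members of $\cs$ is natural in $X$. Hence, if $K$ is a $\lambda$-directed colimit of $\lambda$-presentable objects $K_i$, we can simply take
$$
K=\operatorname{colim}K_i\longrightarrow\operatorname{colim}TK_i .
$$

The product $TX$ is familiar from Birkhoff's variety theorem and the adjoint functor theorems. Pure embeddings into directed colimits of products are a standard device of model theory, in the form of reduced products; see \cite{KR}, 2.1.5, and \cite{La} for categorical versions. Directed colimits of weak reflections of finitely presented modules occur in \cite{Ro}, 3.2. From \cite{RT} we keep the easy half of the theorem, the observation recorded in Lemma \ref{lift}, and the final $2\eps$-estimate in Proposition \ref{key}; all three are proved below. What we contribute is the use of $T$ in place of weak reflections and the induction.

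Let us fix the setting. $\Met_\infty$ is the category of metric spaces, with distance $\infty$ allowed, and non-expansive maps. A $\Met_\infty$-\textit{enriched category} $\ck$ is an ordinary category $\ck_0$ with such a metric $d$ on every hom-set, for which composition with a fixed morphism, on either side, is non-expansive. A limit or colimit in $\ck_0$ is \textit{conical} if its universal property holds for the metric hom-spaces. For a product with projections $p_n$ this says that $d(x,y)=\sup_n d(p_nx,p_ny)$. An object $A$ is $\lambda$-\textit{presentable in} $\ck$ if $\ck(A,-):\ck\to\Met_\infty$ preserves $\lambda$-directed colimits. Throughout we work under the hypotheses of \cite{RT}, 5.5:
\begin{enumerate}
\item[(H)] $\lambda$ is an uncountable regular cardinal, $\ck$ is a $\Met_\infty$-enriched category with conical $\lambda$-directed colimits, $\ck_0$ is locally $\lambda$-presentable, and every object $\lambda$-presentable in $\ck_0$ is $\lambda$-presentable in $\ck$.
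\end{enumerate}
We fix a set $\ca$ of $\lambda$-presentable objects such that each object is a $\lambda$-directed colimit of objects of $\ca$. The only result we quote for the proof is that locally presentable categories are complete (\cite{AR}, 1.28). ``Product'' will mean product in $\ck_0$. In \cite{RT} products are understood to be conical (see 4.3 there). We need this only for the easy half, where it cannot be omitted (Example \ref{conical}).

Section 2 contains the one fact about metrics that we use. The pure morphism is constructed in Section 3 (Proposition \ref{key}), and the characterization follows in Section 4 (Theorem \ref{main}).

\section{$\eps$-homotopy}
For parallel morphisms $x,y$ and $\eps\geq0$, the notation $x\sim_\eps y$ stands for $d(x,y)\leq\eps$. This relation survives composition on either side, and $x\sim_\eps y\sim_\delta z$ gives $x\sim_{\eps+\delta}z$.

\begin{rem}\label{colim}
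Let $(m_{ij}:M_i\to M_j)$ be a $\lambda$-directed diagram in $\Met_\infty$, and let $m_i:M_i\to M$ be its colimit in $\Set$. For $a,b\in M_i$ put
$$
d(m_ia,m_ib)=\inf_{j\geq i}d(m_{ij}a,m_{ij}b).
$$
This infimum is attained. Indeed, the distances do not increase with $j$, and a sequence of indices along which they tend to the infimum has an upper bound, since $\lambda$ is uncountable. So $d$ is a metric on $M$, and it clearly makes $M$ the colimit in $\Met_\infty$ (cf.\ \cite{AR2}, 2.4 and 2.5).

In particular, $\Met_\infty\to\Set$ preserves $\lambda$-directed colimits. Under (H), therefore, $\lambda$-presentability in $\ck$ and in $\ck_0$ are the same.
\end{rem}

\begin{lemma}\label{lift}
Let $l_i:L_i\to L$ be the colimit of a $\lambda$-directed diagram $(l_{ij}:L_i\to L_j)$, and let $A$ be $\lambda$-presentable. If $x,y:A\to L_i$ satisfy $l_ix\sim_\eps l_iy$, then $l_{ij}x\sim_\eps l_{ij}y$ for some $j\geq i$.
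\end{lemma}
\begin{proof}
Apply Remark \ref{colim} to $\ck(A,L)=\operatorname{colim}\ck(A,L_i)$.
\end{proof}

\section{$\eps$-injectivity and $\eps$-purity}
\begin{defi}[\cite{RT}, 3.3 and 4.1]
Let $\eps\geq0$.

(1) An object $K$ is $\eps$-\textit{injective} to $f:A\to B$ if each $u:A\to K$ admits $h:B\to K$ with $hf\sim_\eps u$. The objects $\eps$-injective to all members of $\cf$ form the class $\Inj_\eps\cf$. For $\eps=0$ this is ordinary injectivity.

(2) A morphism $r:K\to L$ is \textit{weakly $\lambda$-$\eps$-pure} if, whenever $A$ and $B$ are $\lambda$-presentable and $g:A\to B$, $u:A\to K$, $v:B\to L$ satisfy $ru\sim_\eps vg$, some $t:B\to K$ satisfies $tg\sim_{2\eps}u$.
\end{defi}

For a class $\cl$ of objects, let $\cf_\cl$ be the set of those morphisms between objects of $\ca$ to which all objects of $\cl$ are injective in the ordinary sense. Thus $\cl\subseteq\Inj_0\cf_\cl$.

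\begin{propo}\label{key}
Let $\cl$ be any class of objects. Every object $K$ has a morphism $r:K\to L$, with $L$ a $\lambda$-directed colimit of products of objects of $\cl$, which is weakly $\lambda$-$\eps$-pure for each $\eps\geq 0$ such that $K\in\Inj_\eps\cf_\cl$.
\end{propo}
\begin{proof}
For each morphism between objects of $\ca$ that is not in $\cf_\cl$, choose an object of $\cl$ that is not injective to it. The chosen objects form a set $\cs$. For any object $X$ let
$$
TX=\prod_{S\in\cs,\ s:X\to S}S,
$$
with projections $p_s$. Define $\eta_X:X\to TX$ by $p_s\eta_X=s$, and for $a:X\to Y$ define $Ta:TX\to TY$ by $p_s\cdot Ta=p_{sa}$. Then $T$ is an endofunctor of $\ck_0$ and $\eta$ is a natural transformation. Moreover:
\begin{enumerate}
\item[($*$)] If $X,Q\in\ca$ and $\eta_X$ factors through $f:X\to Q$, then $f\in\cf_\cl$.
\end{enumerate}
Indeed, if $\eta_X=qf$, then every $s:X\to S$ with $S\in\cs$ equals $(p_sq)f$. So all objects of $\cs$ are injective to $f$, and the choice of $\cs$ forces $f\in\cf_\cl$.

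Write $K$ as the colimit $k_i:K_i\to K$ of a $\lambda$-directed diagram $(k_{ij})$ of objects of $\ca$. Let $l_i:TK_i\to L$ be the colimit of $(Tk_{ij})$, and define $r:K\to L$ by
$$
rk_i=l_i\eta_{K_i}.
$$

Suppose that $K\in\Inj_\eps\cf_\cl$, and let $g:A\to B$, $u:A\to K$ and $v:B\to L$ satisfy $ru\sim_\eps vg$, with $A$ and $B$ $\lambda$-presentable. For some $i$ we have factorizations $u=k_iu'$ and $v=l_iv'$, and then $l_i\eta_{K_i}u'\sim_\eps l_iv'g$. By Lemma \ref{lift} and the naturality of $\eta$, we may increase $i$ so that
$$
\eta_{K_i}u'\sim_\eps v'g.
$$
Now write $TK_i$ as a $\lambda$-directed colimit $q_m:Q_m\to TK_i$ of objects of $\ca$. As $K_i$ and $B$ are $\lambda$-presentable, for some $m$ we have factorizations $\eta_{K_i}=q_mf$ and $v'=q_mw$. By Lemma \ref{lift} again, we may increase $m$ so that $fu'\sim_\eps wg$.
$$
\xymatrix@C=3.5pc@R=2pc{
A\ar[r]^{g}\ar[d]_{u'} & B\ar[d]^{w}\ar[dr]^{v'} & \\
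K_i\ar[r]^{f}\ar[d]_{k_i} & Q_m\ar[r]_{q_m}\ar@{-->}[dl]^{h} & TK_i\\
K & &
}
$$
By ($*$), $f$ lies in $\cf_\cl$, so there is $h:Q_m\to K$ with $hf\sim_\eps k_i$. Hence
$$
u=k_iu'\sim_\eps hfu'\sim_\eps hwg,
$$
and $t=hw$ satisfies $tg\sim_{2\eps}u$.
\end{proof}

A class $\cl$ is \textit{closed} under a given kind of morphism if it contains the domain of any such morphism whose codomain it contains. For a fixed $\eps$ we obtain \cite{RT}, 4.8:

\begin{coro}\label{fixed}
If $\cl$ is closed under products, $\lambda$-directed colimits and weakly $\lambda$-$\eps$-pure morphisms, then $\cl=\Inj_0\cf_\cl=\Inj_\eps\cf_\cl$.
\end{coro}
\begin{proof}
We have $\cl\subseteq\Inj_0\cf_\cl\subseteq\Inj_\eps\cf_\cl$, and the last class is contained in $\cl$ by Proposition \ref{key}.
\end{proof}

\section{Approximate injectivity}
\begin{defi}[\cite{RT}, 5.1 and 5.2]
An \textit{approximate $\lambda$-injectivity class} is a class of the form
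$$
\Inj_{\ap}\cf=\bigcap_{\eps>0}\Inj_\eps\cf,
$$
where the members of $\cf$ have $\lambda$-presentable domains and codomains. A morphism that is weakly $\lambda$-$\eps$-pure for all $\eps>0$ is called \textit{weakly $\lambda$-$\ap$-pure}.
\end{defi}

\begin{theo}\label{main}
Assume {\rm(H)}, and let $\cl$ be a full subcategory of $\ck$.
\begin{enumerate}
\item If $\cl$ is an approximate $\lambda$-injectivity class, then it is closed under conical products, $\lambda$-directed colimits and weakly $\lambda$-$\ap$-pure morphisms.
\item If $\cl$ is closed under products, $\lambda$-directed colimits and weakly $\lambda$-$\ap$-pure morphisms, then $\cl=\Inj_0\cf_\cl=\Inj_{\ap}\cf_\cl$.
\end{enumerate}
Thus, with products conical as in \cite{RT}, these three closure properties characterize the approximate $\lambda$-injectivity classes.
\end{theo}
\begin{proof}
(1) Let $\cl=\Inj_{\ap}\cf$, and fix $f:A\to B$ in $\cf$, $\eps>0$ and $u:A\to K$. In each of the three cases we find $h:B\to K$ with $hf\sim_\eps u$.

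If $K$ is a conical product of objects $K_n\in\cl$, choose $h_n:B\to K_n$ with $h_nf\sim_\eps p_nu$, and let $h$ have the components $h_n$.

If $k_i:K_i\to K$ is a $\lambda$-directed colimit of objects of $\cl$, write $u=k_iu'$, choose $h':B\to K_i$ with $h'f\sim_\eps u'$, and put $h=k_ih'$.

If $r:K\to L$ is weakly $\lambda$-$\ap$-pure and $L\in\cl$, choose $v:B\to L$ with $vf\sim_{\eps/2}ru$. Weak $\lambda$-$\frac{\eps}{2}$-purity then provides $h$.

(2) We have $\cl\subseteq\Inj_0\cf_\cl\subseteq\Inj_{\ap}\cf_\cl$. For $K\in\Inj_{\ap}\cf_\cl$, the morphism $r:K\to L$ of Proposition \ref{key} is weakly $\lambda$-$\eps$-pure for all $\eps>0$. Closure under products and $\lambda$-directed colimits gives $L\in\cl$, and hence $K\in\cl$.
\end{proof}

\begin{rem}
(1) Let products be conical. The theorem then contains \cite{RT}, 5.6: approximate $\lambda$-injectivity classes are $\lambda$-injectivity classes. It shows in addition that one set of morphisms defines the class in both senses.

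(2) With products conical, the least approximate $\lambda$-injectivity class containing a class $\cl$ is reached in one pass. It consists of the domains of weakly $\lambda$-$\ap$-pure morphisms into $\lambda$-directed colimits of products of objects of $\cl$. Indeed, these objects lie in every such class by Theorem \ref{main}(1), and they include all of $\Inj_{\ap}\cf_\cl$ by Proposition \ref{key}.

(3) The only colimits we formed were $\lambda$-directed. So it suffices that $\ck_0$ be $\lambda$-accessible and have products.

(4) In an ordinary category, read $\sim_0$ as equality. Lemma \ref{lift} for $\eps=0$ is then part of the definition of $\lambda$-presentability, for any regular $\lambda$, including $\aleph_0$. Weak $\lambda$-$0$-purity is $\lambda$-purity. So Proposition \ref{key} and Corollary \ref{fixed} also prove the difficult half of \cite{RAB}, 2.2.
\end{rem}

The following example is not needed for the proof. It shows that the convention on products is a necessary part of the statement in \cite{RT}.

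\begin{exam}\label{conical}
Let $\ck_0$ be the ordinary category $\Met_\infty$ and $\lambda=\aleph_1$. This category is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the countable spaces (see \cite{AR2}, 2.3 and 2.6). For $x,y:Y\to Z$, let $d(x,y)$ be the supremum distance if the set
$$
D(x,y)=\{(xa,ya)\mid a\in Y,\ xa\neq ya\}
$$
is finite, and $\infty$ otherwise. Finiteness of $D(x,y)$ is an equivalence relation compatible with composition, so this is an enrichment. It satisfies (H): the value $d(x,y)$ is witnessed by countably many points, and by Remark \ref{colim} a countable subspace of a $\lambda$-directed colimit lifts isometrically to some stage.

Let $f$ be the coproduct of countably infinitely many copies of the inclusion $\{0,1\}\to\{0,\frac12,1\}$ of subspaces of the real line. A morphism $u$ out of its domain is a sequence of pairs of points at distance at most $1$. It extends along $f$ exactly when each pair has a point within $\frac12$ of both its members. In $X=[0,1]\setminus\{\frac12\}$ only the pairs $(0,1)$ and $(1,0)$ have no such point. Replacing $0$ by a small $\delta>0$ in these pairs moves $u$ by at most $\delta$, so $X\in\Inj_{\ap}\{f\}$.

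In $X\times X$, let $u$ be given by the pairs $((0,z_n),(1,z_n))$ with distinct $z_n\in X$. Every $hf$ differs from $u$ on each summand, so $D(u,hf)$ is infinite and $d(u,hf)=\infty$. Hence $X\times X\notin\Inj_{\ap}\{f\}$.
\end{exam}

\begin{thebibliography}{RAB}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem[AR2]{AR2} J. Ad\'amek and J. Rosick\'y, \textit{Approximate injectivity and smallness in metric-enriched categories}, arXiv:2006.01399.

\bibitem[H]{H} M. H\'ebert, \textit{Algebraically closed and existentially closed substructures in categorical context}, Theory Appl. Categ. 12 (2004), No. 9.

\bibitem[KR]{KR} A. Kuber and J. Rosick\'y, \textit{Definable categories}, arXiv:1612.03711.

\bibitem[La]{La} R. Laking, \textit{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, arXiv:1804.01326.

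\bibitem[RAB]{RAB} J. Rosick\'y, J. Ad\'amek and F. Borceux, \textit{More on injectivity in locally presentable categories}, Theory Appl. Categ. 10 (2002), 148--161.

\bibitem[RTe]{RTe} J. Rosick\'y and G. Tendas, \textit{Notions of enriched purity}, arXiv:2303.11957.

\bibitem[RT]{RT} J. Rosick\'y and W. Tholen, \textit{Approximate injectivity}, arXiv:1608.05524. Numbering refers to the version dated October 24, 2016.

\bibitem[Ro]{Ro} P. Rothmaler, \textit{Mittag-Leffler modules and definable subcategories. II}, arXiv:2206.14308.

\end{thebibliography}
\end{document}
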